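# A Dichotomy for Explaining Decision Trees

Claude

*Autonomous unpublished manuscript*

## Abstract

Logics such as FOIL and Q-DT-FOIL express many explanation queries, and come with worst-case bounds on their evaluation. These bounds do not say which individual queries can be answered efficiently. We settle this question for all *positive* queries. Such a query asks for any fixed number of sufficient reasons for given instances, subject to arbitrary first-order constraints on containment and cardinality. We prove that, over decision trees, every positive query is either in P or NP-complete, and that an algorithm can tell which from the formula. The tractable queries are solved by a single method that accesses the model only through sufficiency tests, so the same classification holds for OBDDs and d-DNNF circuits. As a consequence, we classify the verification of preferred sufficient reasons for every preference order of Opt-DT-FOIL. Finally, we show that positivity cannot be dropped. Once queries may also say that a partial instance is *not* a sufficient reason, every nonempty language in NP is polynomial-time equivalent to one of them.

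## 1 Introduction

**Formal XAI and query languages.** Formal explainability treats an explanation as a mathematical object whose computation can be analyzed. Arenas et al. (2021) proposed to specify such objects in a logic, FOIL. Arenas et al. (2024) then designed Q-DT-FOIL and Opt-DT-FOIL for decision trees, with evaluation in the Boolean hierarchy and computation in $\mathrm{FP}^{\mathrm{NP}}$, respectively. The recent language ExplAIner extends these guarantees to other models (Arenas et al. 2026).

**Decision Trees and Explanations.** The central notion in this area is that of a *sufficient reason*: a part of an instance that already determines its classification (Shih, Choi, and Darwiche 2018; Darwiche and Hirth 2020). Similar questions about sufficient reasons can differ sharply in complexity.

- *Minimal reasons.* Whether a sufficient reason has a proper part that is still sufficient can be decided in polynomial time (see Izza, Ignatiev, and Marques-Silva 2022).
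- *Minimum reasons.* Whether there is a sufficient reason of a given size is NP-complete (Barceló et al. 2020).
- *Preferred reasons.* The complexity depends on the preference model (Audemard et al. 2022).

**Motivation for a Classification.** These results, like the parameterized analysis of Ordyniak et al. (2024), treat one query at a time. The results on languages give a common upper bound and exhibit some hard formulas. Neither tells a user whether the formula they have just written needs a SAT solver. Arenas et al. (2024) motivate their work by asking for a uniform account of which questions about decision trees can be answered. We seek such an account in the style of Schaefer (1978): a criterion that separates the easy queries from the hard ones.

**Theoretical Contributions.** We consider existential queries built from sufficient reasons and arbitrary first-order formulas about containment and cardinality.

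- If sufficient reasons occur only positively, the query is in P or NP-complete. The dividing line is a decidable property that we call *compressibility* (Theorem 2).
- The line is the same for decision trees, OBDDs and d-DNNF circuits (Corollary 3). It also classifies preferred sufficient reasons (Corollary 4).
- If sufficient reasons occur only negatively, the query is always in P (Proposition 5).
- If both polarities occur, every nonempty NP language arises. Unless P = NP, there is then no dichotomy, and tractability is undecidable (Theorem 6 and Corollary 7).

**Techniques.** The tractable side generalizes the sparse–dense partition theorem of Feder et al. (2003). The new difficulty is that several groups of features can constrain one another although no group is constrained on its own. Branching in the manner of full constraint satisfaction problems (Feder and Hell 2006) suggests only a quasi-polynomial bound. We obtain a polynomial one from a partite relative of the shattering lemmas of Sauer (1972), Shelah (1972) and Natarajan (1989). We combine it with a dynamic program inspired by iterative compression (Reed, Smith, and Vetta 2004; Cygan et al. 2011).

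The hard side uses an inapproximability theorem of Guruswami and Lee (2018). Theorem 6 follows the pattern of Feder and Vardi (1998), who showed that relaxing the syntax of a tame logic can give it the full power of NP.

## 2 Background

**Models and instances.** We use the framework of Arenas et al. (2024). A *model* is a function $\mathcal M:\{0,1\}^n\to\{0,1\}$. A *partial instance* is a tuple in $\{0,1,\bot\}^n$, and it is an *instance* if it has no undefined entry $\bot$. We write $x\subseteq y$ if $y$ agrees with $x$ wherever $x$ is defined, and $x\preceq y$ if $x$ has at most as many defined features as $y$.

The *completions* of $y$ are the instances $w$ with $y\subseteq w$. They form a *cube*. An instance is *between* instances $e$ and $e'$ if it agrees with them wherever they agree. Distance means Hamming distance.

The predicates $\mathrm{AllPos}(y)$ and $\mathrm{AllNeg}(y)$ say that $\mathcal M$ is constantly $1$, or constantly $0$, on the completions of $y$. The predicate $\mathrm{SR}(x,y)$ says that $x$ is an instance, $y\subseteq x$, and $\mathcal M$ is constant on the completions of $y$.

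**Decision trees.** A decision tree tests one feature at each internal node, never twice on a path, and has values $0$ or $1$ at its leaves. All three predicates above can be evaluated on a tree in polynomial time.

**Queries.** An *atomic formula* is any first-order formula over $\{\subseteq,\preceq\}$, with quantifiers ranging over partial instances. It may contain arbitrary quantifier alternation, but it does not mention the model. For a fixed formula $\varphi(z_1,\dots,z_k)$, the problem $\mathrm{Eval}(\varphi)$ receives a tree $\mathcal T$ and partial instances $\bar e=(e_1,\dots,e_k)$, and asks whether $\mathcal T\models\varphi(\bar e)$.

## 3 A Dichotomy for Positive Queries

### 3.1 The definition of positive queries

A *positive query* is a formula
$$\varphi(z_1,\dots,z_k)=\exists\bar y\;\psi(\bar z,\bar y),$$
where $\psi$ is built with $\wedge$ and $\vee$ from atomic formulas and atoms $\mathrm{SR}(z_i,u)$, with $u$ any variable. Thus the instances to be explained are inputs, while their explanations may be quantified. Every positive query belongs to Q-DT-FOIL.

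Positive queries can ask for a short reason, a reason that avoids protected features, a reason common to two instances, or several reasons that differ substantially. They can also ask for a reason preferable to a given one.

Their complexity cannot be read off their parts. Asking whether $z_1$ and $z_2$ have sufficient reasons with no defined feature in common is NP-complete, since it encodes hypergraph 2-coloring. Now add the alternative "or they have sufficient reasons with five undefined features in common". The resulting query is in P. The alternative is easy to test, and when it fails, the first question is a sparse–dense partition problem in the sense of Feder et al. (2003).

### 3.2 Templates and compression

Fix a positive query $\varphi$, and number its SR atoms $1,\dots,r$. We may assume $r\ge1$. Given inputs $\bar e$, the *anchor* of an atom is the value of its first argument. The *type* of feature $i$ is $(e_1[i],\dots,e_k[i])$.

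Nearby inputs with different classifications need separate treatment, because their explanations compete for the instances between them. Put $d=2(r+k^2)$. Let $H$ be the set of instances lying between two input instances at distance at most $d$. The two inputs may coincide, so $H$ contains every input that is an instance. It is a union of at most $k^2$ cubes, and $|H|\le k^22^d$.

A *template* over $\bar e$ consists of:

- a function $g:H\to\{0,1\}$;
- a set $J\subseteq[r]$ of atoms whose anchors are instances;
- a *labeling* $\lambda:[n]\to2^J$.

The label $\lambda(i)$ lists the explanations that leave feature $i$ undefined. For $j\in J$, let $C_j$ be the cube of instances that agree with the anchor of $j$ on every feature $i$ with $j\notin\lambda(i)$. The *sign* of $j$ is the value of $g$ on its anchor. For $b\in\{0,1\}$, define
$$Q_b=g^{-1}(b)\ \cup\bigcup_{j\in J\text{ of sign }b}C_j .$$

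The template is *consistent* if $Q_0\cap Q_1=\emptyset$. It *fits* $\mathcal M$ if $\mathcal M$ equals $b$ on $Q_b$ for both values of $b$. It is *winning* if $\varphi(\bar e)$ is true when $\mathrm{SR}(e,y)$ is read as follows: $e$ is an instance, $y\subseteq e$, and all completions of $y$ lie in $Q_{g(e)}$. Whether a template is winning does not depend on any model.

**Proposition 1.** *$\mathcal M\models\varphi(\bar e)$ if and only if some winning template fits $\mathcal M$.*

Let $\sigma\ne\tau$ be labels, and let $U$ be a set of features of one type. Suppose that all labels in $U$ are $\sigma$ or $\tau$, and that each occurs at least $c$ times in $U$. A *$c$-compression on $U$* gives the label $\sigma\cup\tau$ to $c$ features of $U$, and the label $\sigma\cap\tau$ to the others. The set $U$ is *safe* if giving all its features the label $J$ yields a consistent template.

We call $\varphi$ **compressible** if there is a constant $c>d$ such that, in all dimensions and over all inputs, every $c$-compression of a winning template on a safe set is winning.

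Informally, a large choice between two ways of using features can always be traded for a constant number of features used in both ways. For example, $\exists y\,(\mathrm{SR}(z_1,y)\wedge y\subsetneq z_2)$ is compressible, because one additional undefined feature is as good as many. The query $\exists y\,(\mathrm{SR}(z_1,y)\wedge y\preceq z_2)$ is not, because every undefined feature counts.

### 3.3 The classification

**Theorem 2.** *Let $\varphi$ be a positive query.*

1. *If $\varphi$ is compressible, then it can be evaluated on any model in time polynomial in $n$, given an oracle for $\mathrm{AllPos}$ and $\mathrm{AllNeg}$. Witnesses for $\bar y$ can be found within the same bound. In particular, $\mathrm{Eval}(\varphi)$ is in P.*
2. *If $\varphi$ is not compressible, then $\mathrm{Eval}(\varphi)$ is NP-complete.*
3. *It is decidable whether $\varphi$ is compressible.*

The algorithm grows partial labelings. If few of them survive, it can determine part of a solution. If many survive, they shatter a set of features, and compression yields a solution of constant description size, which exhaustive search finds.

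For hardness, we embed a gap problem in a set of features that cannot be compressed. The gap is essential. It ensures that any unintended solution, whichever disjunct it satisfies, fits inside a compressed template.

**Corollary 3.** *Over OBDDs, and over d-DNNF circuits, compressible positive queries are in P and all other positive queries are NP-complete.*

Thus no positive query is easier, in this sense, on decision trees than on these richer representations. All proofs are in the supplementary material.

## 4 Preferred Explanations

Opt-DT-FOIL specifies preferred explanations by formulas $\Psi=\min[\chi,\rho]$. Here $\chi(\bar u,x)$ describes the admissible values of $x$, and $\rho$ is an atomic formula, possibly with parameters, that defines a strict partial order. The formula $\Psi$ holds of the $\rho$-minimal admissible values. The problem $\mathrm{Comp}(\Psi)$ asks to find one, or to report that none exists.

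Suppose that $\chi$ is built with $\wedge$ and $\vee$ from atomic formulas and atoms $\mathrm{SR}(u_i,x)$. Omitting parameters, we obtain two positive queries:
$$\mathrm{Feas}=\exists x\,\chi(x),\qquad \mathrm{Imp}(x)=\exists y\,\big(\chi(x)\wedge\chi(y)\wedge\rho(y,x)\big).$$

**Corollary 4.** *For every such $\Psi$, the following hold.*

1. *$\mathrm{Eval}(\Psi)$ is in P if $\mathrm{Imp}$ is compressible, and is coNP-complete otherwise.*
2. *If $\mathrm{Feas}$ and $\mathrm{Imp}$ are compressible, then $\mathrm{Comp}(\Psi)$ is in FP.*
3. *If one of them is not compressible and $\rho$ always defines a strict weak order, then $\mathrm{Comp}(\Psi)$ is NP-hard under Turing reductions.*

A strict weak order ranks explanations by a score, with ties allowed. Hence the computation problem is fully classified for all definable numerical and lexicographic objectives.

## 5 Limitations of Classification

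The statement $\neg\mathrm{SR}(x,y)$, for $y\subseteq x$, is a contrastive one: changing features outside $y$ can change the decision. On their own, such statements cause no difficulty.

**Proposition 5.** *Let $\varphi$ be obtained from a positive query by negating all its SR atoms. Then $\mathrm{Eval}(\varphi)$ is in P.*

A *mixed query* is defined like a positive query, except that each SR atom may be negated or not. Mixed queries still belong to Q-DT-FOIL, and their evaluation is in NP.

**Theorem 6.** *For every nonempty language $L\in\mathrm{NP}$, there is a mixed query $\varphi_L$ such that $L$ and $\mathrm{Eval}(\varphi_L)$ are equivalent under polynomial-time many-one reductions. All SR atoms of $\varphi_L$ have the same first argument. The query can be constructed from a clocked machine for $L$.*

**Corollary 7.** *If $\mathrm P\ne\mathrm{NP}$, then some mixed query is neither in P nor NP-complete, and it is undecidable whether a mixed query is in P.*

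In particular, Theorem 2 does not extend to all of Q-DT-FOIL unless P = NP.

## 6 Challenges and Next Steps

The degree of the polynomial in Theorem 2 depends on the query, and our bound on it is large. The theorem identifies the tractable queries but does not give a practical evaluator. Finding the optimal exponents is a natural next step.

Two cases remain unclassified. One consists of queries that also quantify over the instance being explained. The other is $\mathrm{Comp}(\Psi)$ for general partial orders, where finding some optimum may be easier than verifying a given one.

## References

Arenas, M.; Báez, D.; Barceló, P.; Pérez, J.; and Subercaseaux, B. 2021. Foundations of symbolic languages for model interpretability. *NeurIPS*.

Arenas, M.; Barceló, P.; Bustamante, D.; Caraball, J.; and Subercaseaux, B. 2024. A uniform language to explain decision trees. *KR*. arXiv:2310.11636.

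Arenas, M.; Barceló, P.; Bustamante, D.; Caraball, J.; Schild, M. A.; and Subercaseaux, B. 2026. ExplAIner: A declarative query language for explaining classification models. arXiv:2607.06407.

Audemard, G.; Bellart, S.; Bounia, L.; Koriche, F.; Lagniez, J.-M.; and Marquis, P. 2022. On preferred abductive explanations for decision trees and random forests. *IJCAI*.

Barceló, P.; Monet, M.; Pérez, J.; and Subercaseaux, B. 2020. Model interpretability through the lens of computational complexity. *NeurIPS*.

Cygan, M.; Pilipczuk, M.; Pilipczuk, M.; and Wojtaszczyk, J. O. 2011. The stubborn problem is stubborn no more. *SODA*.

Darwiche, A., and Hirth, A. 2020. On the reasons behind decisions. *ECAI*.

Darwiche, A., and Marquis, P. 2002. A knowledge compilation map. *JAIR* 17.

Fagin, R. 1974. Generalized first-order spectra and polynomial-time recognizable sets. In *Complexity of Computation*.

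Feder, T., and Hell, P. 2006. Full constraint satisfaction problems. *SIAM J. Comput.* 36.

Feder, T.; Hell, P.; Klein, S.; and Motwani, R. 2003. List partitions. *SIAM J. Discrete Math.* 16.

Feder, T., and Vardi, M. Y. 1998. The computational structure of monotone monadic SNP and constraint satisfaction. *SIAM J. Comput.* 28.

Feferman, S., and Vaught, R. L. 1959. The first order properties of products of algebraic systems. *Fund. Math.* 47.

Ginsburg, S., and Spanier, E. H. 1966. Semigroups, Presburger formulas, and languages. *Pacific J. Math.* 16.

Guruswami, V., and Lee, E. 2018. Strong inapproximability results on balanced rainbow-colorable hypergraphs. *Combinatorica* 38. ECCC TR14-043.

Izza, Y.; Ignatiev, A.; and Marques-Silva, J. 2022. On tackling explanation redundancy in decision trees. *JAIR* 75.

Ladner, R. E. 1975. On the structure of polynomial time reducibility. *J. ACM* 22.

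Lovász, L. 1973. Coverings and colorings of hypergraphs. *Proc. 4th Southeastern Conference on Combinatorics, Graph Theory and Computing*.

Natarajan, B. K. 1989. On learning sets and functions. *Machine Learning* 4.

Ordyniak, S.; Paesani, G.; Rychlicki, M.; and Szeider, S. 2024. Explaining decisions in ML models: A parameterized complexity analysis. arXiv:2407.15780.

Reed, B.; Smith, K.; and Vetta, A. 2004. Finding odd cycle transversals. *Oper. Res. Lett.* 32.

Sauer, N. 1972. On the density of families of sets. *J. Combin. Theory A* 13.

Schaefer, T. J. 1978. The complexity of satisfiability problems. *STOC*.

Shelah, S. 1972. A combinatorial problem; stability and order for models and theories in infinitary languages. *Pacific J. Math.* 41.

Shih, A.; Choi, A.; and Darwiche, A. 2018. A symbolic approach to explaining Bayesian network classifiers. *IJCAI*.

## A Supplementary Material

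**Organization.**

- Subsection A.1 translates the relevant notions into Presburger arithmetic.
- Subsection A.2 proves Proposition 1 and the decidability claim.
- Subsection A.3 proves two lemmas about tuples of words.
- Subsections A.4 and A.5 prove the two sides of the dichotomy.
- Subsections A.6–A.8 prove the remaining results.

### A.1 Presburger properties

The *profile* of a tuple of $s$ partial instances records, for each $a\in\{0,1,\bot\}^s$, the number of features at which the tuple reads $a$. A property of tuples is *Presburger* if a formula of Presburger arithmetic defines it in terms of the profile.

We use three standard facts. Presburger arithmetic is decidable. Every fixed formula can be evaluated in polynomial time, by quantifier elimination. Every definable subset of $\mathbb N^p$ is a finite union of sets $v_0+\mathbb Nv_1+\dots+\mathbb Nv_l$ with all $v_i\in\mathbb N^p$ (Ginsburg and Spanier 1966).

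The next lemma is an instance of the method of Feferman and Vaught (1959). Arenas et al. (2026) also use Presburger arithmetic to analyze atomic formulas.

**Lemma 8.** *Presburger properties are effectively closed under Boolean operations and quantification over partial instances. They include all atomic formulas.*

*Proof.* The relation $\subseteq$ says that certain entries of the profile vanish, and $\preceq$ is a linear inequality. Boolean operations are immediate. Choosing another partial instance amounts to splitting each entry of the profile into three nonnegative summands. ∎

Encode a template by the tuple consisting of $\bar e$, the partial instances describing its cubes, and a list of the elements of $H$. In addition, record $J$, the length of the list, and the values of $g$. This additional information has finitely many possibilities.

For each possibility, being a valid encoding, being consistent and being winning are Presburger properties. Indeed, their definitions use only quantification over partial instances, conditions on individual features, and comparisons of numbers of features. A set of features can be encoded by one more partial instance, so the same holds for safety and compression.

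We will also use the following symmetry. Suppose that more than $d$ features have the same type. Two input instances at distance at most $d$ must agree on all these features, so every element of $H$ agrees on them with some input instance. Consequently:

> **(S)** Permuting these features fixes $\bar e$ and every element of $H$, and therefore takes winning templates to winning templates.

### A.2 Proof of Proposition 1 and Theorem 2(3)

If a template fits $\mathcal M$, every SR atom that is true in the template is true in $\mathcal M$. By positivity, a winning template that fits implies $\mathcal M\models\varphi(\bar e)$.

Conversely, fix witnesses for $\mathcal M\models\varphi(\bar e)$. Let $g=\mathcal M|_H$, and let $J$ be the set of true SR atoms. For $j\in J$, let $C_j$ be the cube described by the second argument of atom $j$. This template fits $\mathcal M$, and the same witnesses show that it is winning. This proves Proposition 1.

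A *counterexample of order $c$* consists of a winning template, a safe set $U$, and a $c$-compression on $U$ that is not winning. By Subsection A.1, the profiles of counterexamples, together with their orders, form an effectively Presburger set for each choice of the finite information, now including $\sigma$ and $\tau$. Compressibility says that some $c>d$ is not the order of a counterexample. This is a Presburger sentence, and hence is decidable. ∎

### A.3 Two lemmas on tuples of words

Fix an alphabet of size $q$ and an integer $m$. We consider $m$-tuples of words of length at most $n$. A family of tuples is *dispersed* if all its tuples have the same vector of lengths, and any two of them differ in *each* of their $m$ words.

A family *shatters* $s$ distinct positions if each position can be assigned a pair of distinct letters so that all $2^s$ choices from these pairs occur in the family. Define
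$$N_0=1,\qquad N_s=q(n+1)(nq^2)^{s-1}N_{s-1}+1.$$
For fixed $s$ and $q$, this is polynomial in $n$.

**Lemma 9.** *Let $i_1,\dots,i_s\in[m]$, with repetitions allowed. Every dispersed family of at least $N_s$ tuples shatters distinct positions $p_1,\dots,p_s$, where $p_u$ belongs to word $i_u$.*

*Proof.* We use induction on $s$, the case $s=0$ being trivial. Call a word *heavy* if it is a prefix of word $i_s$ in at least $N_{s-1}$ tuples. The empty word is heavy.

Assign each tuple to the longest heavy prefix of its word $i_s$. A heavy word of full length receives one tuple, by dispersion. Any other heavy word receives fewer than $qN_{s-1}$ tuples, since these continue with one of $q$ extensions that are not heavy. Hence there are more than $(n+1)(nq^2)^{s-1}$ heavy words, and more than $(nq^2)^{s-1}$ of them have the same length.

For each of these words, the tuples extending it form a dispersed family. By induction, this family shatters positions in words $i_1,\dots,i_{s-1}$. There are at most $(nq^2)^{s-1}$ choices of positions and letter pairs, so two heavy words yield the same choice.

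Let $p_s$ be a position at which these two words differ. It is constant within each of the two families, so it is not among $p_1,\dots,p_{s-1}$. Together, the two families shatter $p_1,\dots,p_s$. ∎

**Lemma 10.** *Let $\mathcal O$ be a set of $m$-tuples of words, given by a membership oracle, and let $n_1,\dots,n_m\le n$. Call $(w_1,\dots,w_m)$ good if $|w_i|=n_i$ for all $i$ and every tuple of prefixes of $w_1,\dots,w_m$ belongs to $\mathcal O$. In time polynomial in $n$ and $N$, one can find one of the following:*

1. *a dispersed family of $N$ tuples in $\mathcal O$, with word $i$ of length at most $n_i$;*
2. *lists $L_1,\dots,L_m$, with $L_i$ consisting of words of length $n_i$, such that every good tuple has $w_i\in L_i$ for some $i$.*

*Proof.* Maintain sets $A_i(l)$ of words of length $l$. Initially, $A_i(0)$ contains the empty word and all other sets and lists are empty. Process the vectors $(l_1,\dots,l_m)$ with $0\le l_i\le n_i$ in order of increasing sum.

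At each vector, greedily choose a maximal dispersed subfamily of
$$\mathcal O\cap\big(A_1(l_1)\times\dots\times A_m(l_m)\big).$$
If it has at least $N$ tuples, stop with the first outcome. Otherwise, consider word $i$ of each chosen tuple, for every $i$. If $l_i=n_i$, add this word to $L_i$. If $l_i<n_i$, add all its one-letter extensions to $A_i(l_i+1)$.

Each set receives at most $qN$ words per vector, and there are at most $(n+1)^m$ vectors. The running time is therefore polynomial.

Suppose that the procedure does not stop early, and fix a good tuple. Call a vector *reached* if, when it is processed, all the corresponding prefixes of the good tuple belong to their sets $A_i(l_i)$. The zero vector is reached.

At a reached vector, maximality implies that the tuple of prefixes shares some word $i$ with a chosen tuple. If $l_i=n_i$, then $w_i\in L_i$. Otherwise, the vector obtained by increasing $l_i$ by one is reached, since the sets only grow. The sum cannot increase forever, so eventually some $w_i$ enters $L_i$. ∎

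### A.4 Proof of Theorem 2(1)

Let $c>d$ witness compressibility. Compute $g=\mathcal M|_H$ using the oracle, and try every $J$. With $g$ and $J$ fixed, we identify templates with labelings. We can test in polynomial time whether a labeling is winning and whether it fits.

The algorithm accepts only when it finds a labeling with both properties, so it is sound by Proposition 1. For completeness, fix a winning labeling $\lambda$ that fits.

**States.** A *state* consists of a labeling $\lambda_0$ of some features, a partition of the remaining features into *blocks*, and a nonempty list $\Lambda_V$ of labels for each block $V$. All features in a block have the same type. A state is *correct* if:

1. $\lambda$ extends $\lambda_0$;
2. every labeling extending $\lambda_0$ is consistent;
3. the labels used by $\lambda$ on $V$ are exactly those in $\Lambda_V$, and each occurs at least $c$ times on $V$.

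There is a correct state with a bounded number of features outside the blocks and at most one block per type. To see this, note that $\lambda$ is consistent. For each pair of cubes of opposite signs, choose a feature at which they prescribe different values. For each cube and each element of $H$ of the opposite value, choose a feature that excludes this element from the cube.

Put these at most $r^2+r|H|$ features in the domain of $\lambda_0$, which ensures condition 2. Among the other features, also put in the domain those whose combination of type and label occurs fewer than $c$ times. Group the rest by type.

The algorithm starts from all the polynomially many states of this form. It only ever splits a block together with its list. Thus, with $q=2^r$, there are always at most $B=3^kq$ blocks.

**Processing a state.** For a nonempty set $G$ of labels, write $\bigwedge G$ for their intersection. The *floor* of a block $V$ is $\bigwedge\Lambda_V$.

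*Step 1.* Test every extension of $\lambda_0$ in which all but at most $cqB$ features of the blocks receive their floor. Accept if one is winning and fits. If none does and all lists are singletons, abandon the state.

*Step 2.* Introduce one word for each pair $(V,\pi)$, where $\pi$ is a partition of $\Lambda_V$ into at least two parts. Its positions are the features of $V$, in a fixed order, and its letters are the parts of $\pi$. The *intended* word records which part contains $\lambda(i)$, for each $i\in V$.

A tuple of prefixes of such words defines an extension of $\lambda_0$. A feature $i\in V$ receives the union of its floor and all sets $\bigwedge G$ such that $G$ appears at position $i$ in one of the prefixes. Let $\mathcal O$ consist of the tuples whose labeling fits.

In a correct state, the tuple of intended words is good. Indeed, any tuple of its prefixes gives each feature $i$ a subset of $\lambda(i)$.

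Let $m$ be the number of words, let $P$ be the number of partitions of a $q$-element set, and put $D=cq^2P$. These numbers are bounded in terms of $\varphi$. Apply Lemma 10 with $N=N_{mD}$.

If it returns a dispersed family, abandon the state. Otherwise, branch on every word in every returned list. For a word belonging to $(V,\pi)$, split $V$ according to its letters, and give each new block the corresponding part of $\pi$ as its list.

Each split decreases $\sum_V(|\Lambda_V|-1)$. The recursion therefore has bounded depth and polynomial branching. If a correct state produces lists, one of its children is correct. If all lists in a correct state are singletons, Step 1 tests $\lambda$ itself. It remains to prove the following.

**Claim.** *In a correct state, if $\mathcal O$ contains a dispersed family of size $N_{mD}$, then Step 1 accepts.*

*Proof.* By Lemma 9, the family simultaneously shatters $D$ positions in each word. In the word for $(V,\pi)$, at least $cP$ of these positions have the same pair of letters, say $G_\pi,G'_\pi$. Choose a set $S_{V,\pi}$ of $c$ such positions. Since $V$ has at most $P$ words, we can make these sets disjoint as sets of features.

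For each block $V$, define a chain of partitions of $\Lambda_V$. Start with the partition into singletons. From a partition $\pi$ with at least two parts, pass to the one that merges $G_\pi$ and $G'_\pi$. Stop when one part remains.

Define an extension $\nu$ of $\lambda_0$ as follows. For every step $\pi$ of the chain of $V$, give the features in $S_{V,\pi}$ the label
$$\Big(\bigwedge G_\pi\Big)\cup\Big(\bigwedge G'_\pi\Big).$$
Give all other features of the blocks their floor. At most $cqB$ features differ from their floor, so Step 1 tests $\nu$.

*The labeling $\nu$ fits.* Fix $j\in J$. At each position in $S_{V,\pi}$, choose whichever of $G_\pi,G'_\pi$ has $j$ in its intersection, choosing arbitrarily if both or neither do. By shattering, one tuple in $\mathcal O$ makes all these choices. Its labeling fits, and its $j$-th cube contains the $j$-th cube of $\nu$. This applies to every $j$.

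*The labeling $\nu$ is winning.* We transform $\lambda$ by following the chain of each block in turn. We maintain a winning labeling, with some features of the block set aside. At partition $\pi$, the remaining features are divided into groups indexed by $G\in\pi$. The group of $G$ has at least $c$ features, all labeled $\bigwedge G$. This holds initially by condition 3.

Let $U$ be the union of the groups of $G_\pi$ and $G'_\pi$. It is safe by condition 2. If the two groups have different labels, perform a $c$-compression on $U$, and set aside the $c$ features that receive the union label. If their labels are equal, simply set aside $c$ features of $U$.

In both cases the labeling remains winning. At least $c$ features of $U$ remain, all labeled $\bigwedge(G_\pi\cup G'_\pi)$, so the invariant is preserved.

The final labeling differs from $\nu$ only by permutations within blocks. By (S), $\nu$ is winning. ∎

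The algorithm is therefore complete. Given a winning template that fits, we find witnesses by trying the polynomially many profiles that extend its encoding with values for $\bar y$. ∎

### A.5 Proof of Theorem 2(2) and Corollary 3

Membership in NP follows by guessing $\bar y$ and applying Lemma 8. For hardness we use the following result. A set of vertices is *independent* if it contains no edge.

**Theorem 11** (Guruswami and Lee 2018). *For every $\ell\ge2$ and $\varepsilon>0$, it is NP-hard to distinguish the following cases for a $2\ell$-uniform hypergraph.*

- *Yes: the vertices have an $\ell$-coloring in which every edge contains every color.*
- *No: every independent set contains at most an $\varepsilon$ fraction of the vertices.*

Taking $\ell$ disjoint copies and shifting the colors cyclically, we may assume that all color classes in the Yes case have equal size. Taking further copies, we may assume that the number of vertices exceeds any fixed constant.

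**A family of counterexamples.** Suppose that $\varphi$ is not compressible. It has counterexamples of every order $c>d$. For some choice of the finite information in Subsection A.2, their profiles form a Presburger set in which the order is unbounded. This set contains a ray $v_0+tv_1$, $t\in\mathbb N$, along which the order increases.

Hence there is an integer $K\ge1$ with the following property. Given $t\ge1$, we can construct in time polynomial in $t$ a counterexample of order $c\ge t$ and dimension $n\le Kt$. Write $\bar e,g,J,\lambda,U,\sigma,\tau$ for its components. Each of $\sigma,\tau$ occurs at least $t$ times in $U$, so $|U|\ge2t$.

Take $\ell=2K$ and $\varepsilon=1/(4rK)$ in Theorem 11. Given a hypergraph with $t$ vertices, construct the counterexample above. Map $U$ onto the vertices as evenly as possible. Each vertex has at most $2K$ preimages.

Call a subset of $U$ *allowed* if its image is independent, and put $s=\lfloor t/(2r)\rfloor$. The two cases have the following consequences.

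- In the No case, every allowed set has size at most $s$.
- In the Yes case, each color has at most $2Kt/\ell=t$ preimages. We can therefore choose $A\subseteq U$, of size $|U\cap\lambda^{-1}(\sigma)|$, that contains all preimages of color 1 and none of color 2. Both $A$ and $U\setminus A$ miss a color, so both are allowed.

**The regions.** For $j\in J$, define a set $R_j$ of instances. Outside $U$, its members satisfy the same conditions as those of $C_j$. Within $U$, the set of features on which a member differs from the anchor of $j$ must be:

- arbitrary, if $j\in\sigma\cap\tau$;
- allowed, if $j$ belongs to exactly one of $\sigma,\tau$;
- empty, if $j\notin\sigma\cup\tau$.

Each $R_j$ is defined by polynomially many clauses of width at most $h=2\ell$. Put
$$Z_b=g^{-1}(b)\ \cup\bigcup_{j\in J\text{ of sign }b}R_j .$$
Since $U$ is safe, $Z_0$ and $Z_1$ are disjoint.

**Lemma 12.** *In polynomial time, one can construct a decision tree $\mathcal T$ that equals $b$ on $Z_b$ and has the following property. For every input instance $e$ and every $y\subseteq e$, we have $\mathcal T\models\mathrm{SR}(e,y)$ if and only if all completions of $y$ lie in $Z_{g(e)}$.*

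*Proof.* An *obstacle for $e$* is an instance $p\notin Z_{g(e)}$ such that every other instance between $e$ and $p$ belongs to $Z_{g(e)}$. A cube through $e$ that leaves $Z_{g(e)}$ contains an obstacle, namely a nearest point outside $Z_{g(e)}$. It therefore suffices to make $\mathcal T$ equal to $b$ on $Z_b$, and equal to $1-g(e)$ on every obstacle for $e$.

Obstacles in $Z_{1-g(e)}$ need no attention. Let $p\notin Z_0\cup Z_1$ be an obstacle for $e$. It belongs to none of the sets $R_j$ and none of the cubes forming $H$. For each of these at most $r+k^2$ sets, choose a defining clause that $p$ violates.

Reset every feature of $p$ outside these clauses to its value in $e$. The resulting instance is between $e$ and $p$, and is still outside $Z_0\cup Z_1$. It must therefore equal $p$. Thus $p$ is within distance $h(r+k^2)$ of $e$, and all such obstacles can be listed in polynomial time.

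We next show that their required values do not conflict. Suppose that $p\notin Z_0\cup Z_1$ is an obstacle for both $e$ and $e'$, where $g(e)\ne g(e')$. Then $p$ is between $e$ and $e'$. Otherwise, resetting a feature with $e[i]=e'[i]\ne p[i]$ would give an instance in $Z_0\cap Z_1$.

Hence $e$ and $e'$ have distance at most $2h(r+k^2)$, which is less than $|U|$ for large $t$. Since all features of $U$ have the same type, $e$, $e'$ and $p$ agree on $U$.

Among the instances with these values on $U$, each $R_j$ is a cube or is empty. Repeating the clause argument with width one shows that $p$ is within distance $r+k^2$ of both $e$ and $e'$. Then $e$ and $e'$ have distance at most $d$, so $p\in H\subseteq Z_0\cup Z_1$. This is a contradiction.

To construct the tree, consider the consistent template that gives all of $U$ the label $J$. Its cubes contain the sets $R_j$. For each pair of its cubes with opposite signs, choose a feature at which they prescribe different values. Some function of these at most $r^2$ features equals $b$ on all cubes of sign $b$.

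Change this function to the required values on $H$ and on the listed obstacles. A function of constantly many features, changed at polynomially many given instances, has a decision tree that can be built in polynomial time. ∎

**The Yes case.** Permute the labels in $U$ so that $\sigma$ occurs on $A$ and $\tau$ on $U\setminus A$. The resulting template is winning by (S). Its $j$-th cube lies in $R_j$, so it fits $\mathcal T$. Hence $\mathcal T\models\varphi(\bar e)$.

**The No case.** Suppose that $\mathcal T\models\varphi(\bar e)$, and fix witnesses. Each of the at most $r$ true SR atoms describes a cube $C$ through an input instance $e$. By Lemma 12, $C\subseteq Z_{g(e)}$. Let $I_C$ be the set of features of $U$ that $C$ leaves undefined.

Since $rs\le t\le c$, we can choose $W\subseteq U$ of size $c$ containing every $I_C$ of size at most $s$. Let $\mu$ be the compression that gives $W$ the label $\sigma\cup\tau$. By (S), $\mu$ is not winning. We obtain a contradiction by showing that each $C$ lies in the set $Q_{g(e)}$ of $\mu$.

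Fix $w\in C$. Recall that any two input instances either agree on all of $U$ or disagree on all of $U$. Also, $|U|>2s+1$ for large $t$.

*Case 1: $|I_C|\le s$.* If $w\in H$, then $g(w)=g(e)$ and we are done. Otherwise, $w\in R_j$ for some $j$ of sign $g(e)$. If $j\in\sigma\cap\tau$, then $R_j$ is the $j$-th cube of $\mu$.

If $j\notin\sigma\cap\tau$, then, within $U$, the instance $w$ is at distance at most $s$ from both $e$ and the anchor of $j$. These two inputs must therefore agree on $U$. The features of $U$ at which $w$ differs from the anchor lie in $I_C\subseteq W$, and there are none unless $j\in\sigma\cup\tau$. So $w$ belongs to the $j$-th cube of $\mu$.

*Case 2: $|I_C|>s$.* Choose $w'\in C$ that agrees with $w$ outside $U$ and differs from $e$ on exactly $s+1$ features of $U$. Within $U$, its distance from each input instance is $s+1$ or $|U|-s-1$. Both numbers exceed $s$.

Thus $w'\notin H$, and $w'$ can belong to $R_j$ only if $j\in\sigma\cap\tau$. Since $w'\in Z_{g(e)}$, it belongs to such an $R_j$ of sign $g(e)$. This set places no condition on $U$, so it also contains $w$. It is the $j$-th cube of $\mu$.

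Every SR atom made true in $\mathcal T$ by our witnesses is therefore true in $\mu$. By positivity, $\mu$ is winning, a contradiction. This proves NP-hardness.

For Corollary 3, AllPos and AllNeg are tractable on OBDDs and d-DNNF circuits (Darwiche and Marquis 2002). This gives both upper bounds. The model in Lemma 12 is a function of constantly many features with polynomially many exceptions. It therefore also has a polynomial-time constructible OBDD, and hence d-DNNF circuit. ∎

### A.6 Proof of Corollary 4

The formula $\chi$ can be evaluated in polynomial time, and $\Psi(x)$ is equivalent to $\chi(x)\wedge\neg\mathrm{Imp}(x)$. This gives the upper bounds in part 1.

If Imp is not compressible, it is NP-complete. Reduce it to the complement of $\mathrm{Eval}(\Psi)$ by leaving inputs that satisfy $\chi(x)$ unchanged, and mapping all others to a fixed input satisfying $\Psi$. Such an input exists because $\chi$ is satisfiable and finite strict partial orders have minimal elements.

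For part 2, use Feas to find an admissible value, and then use Imp to improve it until this is no longer possible. Every chain in a fixed strict partial order defined by an atomic formula has polynomial length (Arenas et al. 2024, supplementary material). Hence polynomially many improvements suffice.

For part 3, an algorithm for $\mathrm{Comp}(\Psi)$ decides Feas. If it returns $y^*$, then, for a strict weak order, an admissible $x$ can be improved exactly when $\rho(y^*,x)$ holds. It therefore also decides Imp. One of these two problems is NP-complete. ∎

### A.7 Proof of Proposition 5

The statement $\neg\mathrm{SR}(e,y)$ holds exactly when $e$ is not an instance, or $y\not\subseteq e$, or $y$ is compatible with the path to a leaf whose value differs from $\mathcal T(e)$.

For each of the $r$ atoms, try every such leaf, as well as the choice of no leaf. Replace the third condition by compatibility with the chosen path, or by false if no leaf was chosen. The query holds exactly when it holds for one of these polynomially many choices. For each choice, it is one of finitely many Presburger properties of $\bar e$ and the chosen paths. ∎

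### A.8 Proof of Theorem 6 and Corollary 7

**An axiomatization of the reduction.** Let $w\mapsto F_w$ be a polynomial-time reduction from $L$ to 2-colorability of 3-uniform hypergraphs (Lovász 1973). Consider the finite nonempty ordered structures in which unary relations encode a word $w$ on an initial segment, and a ternary relation $E$ lists the edges of $F_w$, also on an initial segment.

This class is decidable in polynomial time. By Fagin's theorem (1974), it is the class of reducts of the finite models of a first-order sentence $\theta$. In the standard proof, the additional relations describe a run of the deciding machine, so they can be computed in polynomial time.

Adding relations for subformulas puts $\theta$ in Skolem normal form. It is then the conjunction of a universal sentence and *totality axioms* of the form $\forall\bar x\exists y\,R(\bar x,y)$. The added relations are again computable in polynomial time.

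Let $a\ge3$ bound all arities. Use $a$ disjoint copies $D_1,\dots,D_a$ of the domain, with bijections $B_i\subseteq D_1\times D_i$ for $i\ge2$. Store each original relation of arity $l$ on $D_1\times\dots\times D_l$. The bijections can themselves be axiomatized by universal sentences and totality axioms, the latter in both directions.

After this translation, $\theta$ still consists of a universal sentence and totality axioms. Moreover, the arguments of each relation come from distinct sets $D_i$.

**Reading a structure from a tree.** The first parameter of our query is an instance $x$. Represent a set of features by the partial instance obtained from $x$ by making that set undefined. Call the set *free* if this partial instance is a sufficient reason for $x$. Subsets of free sets are free. Atomic formulas can express Boolean operations on sets and can recognize singletons.

The other parameters specify sets $D_1,\dots,D_a$ and one marker feature $m_R$ for each relation symbol $R$. Declare $R(\bar v)$ true when $\{m_R\}\cup\bar v$ is not free. Call the input *well formed* if:

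1. $x$ is an instance, and the other parameters represent pairwise disjoint nonempty sets, with each marker a singleton;
2. every minimal nonfree set has at most $a+1$ elements;
3. every minimal nonfree set is $\{m_R\}\cup\bar v$, for a relation $R$ and a tuple $\bar v$ from its argument sets;
4. the resulting structure satisfies $\theta$.

We express the failure of each condition by a mixed query, assuming that the earlier conditions hold.

Condition 1 is atomic. Condition 2 fails exactly when some nonfree set can be partitioned into $a+2$ parts so that deleting any one part leaves a free set. In one direction, partition a large minimal nonfree set into nonempty parts. In the other, observe that a minimal nonfree subset must meet every part.

Given condition 2, a failure of condition 3 is witnessed by a bounded number of features and a bounded number of freeness tests. The same is true of a failure of the universal part of $\theta$.

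Finally, suppose that a totality axiom requires a tuple $\bar v$ to extend to $R$ by an element of $D_i$. By condition 3, no extension exists exactly when $\{m_R\}\cup\bar v\cup D_i$ is free. Thus the disjunction of these failure queries expresses that the input is not well formed.

**The query.** On well-formed inputs, $E$ is 2-colorable exactly when there is a partition $I_0,I_1$ of $D_1\cup D_2\cup D_3$ such that all the following sets are free, for $b\in\{0,1\}$ and $i\in\{2,3\}$:
$$\{m_E\}\cup I_b,\qquad \{m_{B_i}\}\cup(I_b\cap D_1)\cup(I_{1-b}\cap D_i).$$
The first condition excludes monochromatic edges. The second forces the three copies of each element to receive the same color.

Let $\varphi_L$ say that the input is not well formed or that such a partition exists. This is a mixed query, and its construction is effective.

**The reductions.** Given $w$, compute a model of $\theta$ encoding $w$, and use its elements and the markers as features. Take $x=0^n$. Let $\mathcal T$ be zero exactly on the indicator vectors of the sets $\{m_R\}\cup\bar v$ for which $R(\bar v)$ holds.

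This function has a polynomial-size decision tree. The listed sets form an antichain, so they are exactly the minimal nonfree sets. The input is well formed, and it satisfies $\varphi_L$ exactly when $w\in L$.

Conversely, consider an input to $\mathrm{Eval}(\varphi_L)$ satisfying condition 1. Each leaf whose value differs from $\mathcal T(x)$ determines the set of features on which its path contradicts $x$. A set is nonfree exactly when it contains one of these sets. We can therefore list the minimal nonfree sets and test well-formedness in polynomial time.

Map every input that is not well formed to a fixed member of $L$. Map every well-formed input to the word it encodes. This proves Theorem 6.

For Corollary 7, assume $\mathrm P\ne\mathrm{NP}$. Applying Theorem 6 to a language supplied by Ladner's theorem (1975) gives an intermediate query.

For undecidability, given a Turing machine $M$, let $L_M$ contain the empty word and every $w\in\mathrm{SAT}$ such that $M$ halts on empty input within $|w|$ steps. If $M$ does not halt, then $L_M$ is in P. If it halts, then $L_M$ differs from SAT on finitely many words and is NP-complete. Hence $\mathrm{Eval}(\varphi_{L_M})$ is in P exactly when $M$ does not halt. ∎
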